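\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\vep}{\varepsilon}
\newcommand{\Var}{{\textup{Var}}}
\newcommand{\Cov}{{\textup{Cov}}}
\newcommand{\Corr}{{\textup{Corr}}}

\begin{document}

\title{The noise threshold for mean field stable matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Give the edges of $K_{n,n}$ i.i.d.\ exponential costs, and resample each cost with probability $\vep$. Ahlberg, Deijfen and Sfragara proved that the total cost of the stable matching decorrelates when $\vep\gg1/\log n$, and conjectured that this is sharp. We show that the threshold is instead $1/n$. Uniformly in $\vep$, the correlation is asymptotic to $(1-\vep)\rho(\vep n)$, where $\rho$ decreases from $1$ and $\rho(\lambda)\sim6/(\pi^2\lambda)$ at infinity. We also find the limiting correlation for every continuous cost distribution with finite variance and pseudo-dimension $d>0$. The threshold is $1/n$ for $d<2$, the cost is noise stable for $d>2$, and for $d=2$ the correlation at $\vep=n^{-a}$ tends to $a\in[0,1]$. This settles a conjecture and two questions of Ahlberg, Deijfen and Lo. Finally, we compute the limiting overlap of the two matchings and the exact scales on which their most expensive edges are replaced.
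\end{abstract}

\section{Introduction}

Stable matchings were introduced by Gale and Shapley \cite{GS}. In the mean field model, preferences come from i.i.d.\ continuous costs $\omega(e)$ on the edges of the complete bipartite graph $K_{n,n}$. A perfect matching is \textbf{stable} if no edge outside it is cheaper than both of the matching edges that it touches. Almost surely there is exactly one stable matching $S_{n,n}$, and it is found as follows.\medskip

\noindent\textbf{Greedy algorithm.} Inspect the edges in order of increasing cost, and accept an edge if neither endpoint belongs to an edge accepted earlier.\medskip

Let $C_{n,n}$ be the sum of the costs in $S_{n,n}$. Unless stated otherwise, the costs are exponential with mean 1. Ahlberg, Deijfen and Sfragara \cite[Theorem 1.1]{ADS} showed that $C_{n,n}$ then has mean $H_n=\sum_{k\le n}k^{-1}$ and variance $\sum_{k\le n}k^{-2}$, and that $C_{n,n}-\log n$ has a Gumbel limit.

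We study noise sensitivity in the sense of Benjamini, Kalai and Schramm \cite{BKS}. Obtain $\omega_\vep$ from $\omega$ by replacing each cost, independently with probability $\vep$, by a fresh copy. Write $S^\vep_{n,n}$ and $C^\vep_{n,n}$ for the resulting stable matching and its cost. It is proved in \cite[Theorem 1.6]{ADS} that $\Corr(C^0_{n,n},C^\vep_{n,n})\to0$ if $\vep\log n\to\infty$, and it is conjectured in \cite[Section 1.5]{ADS} that this fails if $\vep\log n\to0$. In this paper we determine the correlation asymptotically for all $\vep$, and find that the conjecture is false.

\subsection{Results}

Limits are taken as $n\to\infty$, and $\vep$ may depend on $n$. Our main result is the following.

\begin{theorem}[Noise sensitivity of the matching cost]\label{thm:main}
There is a strictly decreasing analytic function $\rho:[0,\infty)\to(0,1]$ such that, uniformly in $\vep\in[0,1)$,
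$$
\Corr\big(C^0_{n,n},C^\vep_{n,n}\big)=(1+o(1))\,(1-\vep)\,\rho(\vep n).
$$
It satisfies
$$
\rho(\lambda)=1-\frac{9}{\pi^2}\lambda+O(\lambda^2)\quad\mbox{as }\lambda\to0,\qquad
\rho(\lambda)\sim\frac{6}{\pi^2\lambda}\quad\mbox{as }\lambda\to\infty.
$$
In particular, the correlation tends to $0$ if and only if $\vep n\to\infty$, and to $1$ if and only if $\vep n\to0$.
\end{theorem}

The next result identifies $\rho$. At $\vep=\lambda/n$, the noise affects the cost in the same way as adding a Poisson$(2\lambda)$ number of vertices to each side. Here we view $K_{n,n}$ as a weighted subgraph of $K_{n+j,n+j}$.

\begin{theorem}[The joint limit law]\label{thm:joint}
For each $j\ge0$, the pair $(C_{n+j,n+j}-\log n,\,C_{n,n}-\log n)$ converges in distribution to a law $\pi_j$. If $\vep n\to\lambda<\infty$, then
$$
\big(C^0_{n,n}-\log n,\;C^\vep_{n,n}-\log n\big)\stackrel{d}{\to}\sum_{j\ge0}e^{-2\lambda}\frac{(2\lambda)^j}{j!}\,\pi_j,
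$$
and $\rho(\lambda)$ is the correlation of this mixture. If $\vep n\to\infty$, the limit is a pair of independent Gumbel variables.
\end{theorem}

A continuous distribution function $F$ on $(0,\infty)$ has \textbf{pseudo-dimension} $d>0$ if $F(x)/x^d$ has a positive finite limit as $x\to0$. The exponential distribution has $d=1$. For $d\ge2$, set
$$
\psi(s)=\frac{1+s}{d}\int_s^\infty\frac{y^{1/d-1}}{(1+y)^2}\,dy.
$$

\begin{theorem}[General cost distributions]\label{thm:general}
Let the costs have a continuous distribution $F$ with finite variance and pseudo-dimension $d$. The following hold uniformly in $\vep\in(0,1]$.
\begin{itemize}
\item[\rm(i)] If $d<2$, then $\Corr(C^0_{n,n},C^\vep_{n,n})=\rho_F(\vep n)+o(1)$, where $\rho_F$ is analytic and strictly decreasing on $[0,\infty)$, with $\rho_F(0)=1$ and $\rho_F(\infty)=0$.
\item[\rm(ii)] If $d=2$, then
$$
\Corr(C^0_{n,n},C^\vep_{n,n})=\min\Big\{1,\frac{\log(1/\vep)}{\log n}\Big\}+o(1).
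$$
\item[\rm(iii)] If $d>2$, then
$$
\Corr(C^0_{n,n},C^\vep_{n,n})=(1-\vep)\,\frac{\int_0^\infty\psi(s)^2(1+\vep s)^{-2}\,ds}{\int_0^\infty\psi(s)^2\,ds}+o(1).
$$
In particular, the correlation tends to $1$ whenever $\vep\to0$.
\end{itemize}
\end{theorem}

The last two results concern the matching itself. They depend only on the order of the costs, so they hold for all continuous distributions.

\begin{theorem}[The overlap]\label{thm:overlap}
For fixed $\vep\in(0,1)$ we have, in probability and in mean,
$$
\frac{|S^0_{n,n}\cap S^\vep_{n,n}|}{n}\to\frac{1-\vep^2-2\vep\log(1/\vep)}{(1-\vep)^2}.
$$
\end{theorem}

Let $L_\vep(m)$ be the set of the $2m$ endpoints of the $m$ most expensive edges of $S^\vep_{n,n}$.

\begin{theorem}[Sensitivity of the tail]\label{thm:tail}
Suppose that $\vep n\to\infty$, and let $\ell\in[0,\infty)$.
\begin{itemize}
\item[\rm(i)] If $m/(\vep n)^{1/2}\to\ell$, then $|L_0(m)\cap L_\vep(m)|$ converges in distribution to a Poisson variable with mean $2\ell^2$.
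\item[\rm(ii)] If $m/(\vep n)^{2/3}\to\ell$ and $\vep\to\vep_0$, then the number of edges, among the $m$ most expensive in $S^0_{n,n}$, that belong to $S^\vep_{n,n}$ converges in distribution to a Poisson variable with mean $(1-\vep_0)\ell^3/3$.
\end{itemize}
\end{theorem}

\subsection{Comparison with earlier results}

Theorem 1.4 of \cite{ADS} bounds the limiting proportion of replaced edges by $O(1/\log(1/\vep))$. By Theorem \ref{thm:overlap}, this proportion is asymptotic to $2\vep\log(1/\vep)$ as $\vep\to0$. Theorem 1.5 of \cite{ADS} states that both counts in Theorem \ref{thm:tail} vanish with high probability when $m\ll\vep\log n$. We see that they have two different thresholds, both polynomial in $\vep n$.

General pseudo-dimension was studied by Ahlberg, Deijfen and Lo \cite{ADL}, who found that the fluctuations of the cost change character at $d=2$. They conjectured that the cost is noise stable for $d>2$, suggested that it is noise sensitive for $1<d<2$, and left $d=2$ open. Theorem \ref{thm:general} resolves all three cases. Its proof also gives the variance asymptotics of \cite{ADL} assuming only a second moment.

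For another greedy structure, the minimum spanning tree, Israeli and Peled \cite{IP} located the noise threshold of the scaling limit at $n^{-1/3}$.

\subsection{Outline of proofs}

We run the two greedy algorithms together, with cost playing the role of time. This construction comes from \cite{ADS}, as does the observation that a discrepancy between two runs is passed from vertex to vertex \cite[Lemma 5.2]{ADS}. Our starting point is that four vertex counts form a Markov chain, and that the covariance of the costs is an exact functional of this chain (Section \ref{sec:chain}). A martingale approximation of a single cost was used in \cite{ADL}.

The noise creates about $2\vep n$ discrepancies. Almost all of them survive until the number of unmatched vertices is of order $\vep n$, and this is the source of the threshold. When $\vep n\to\infty$, we follow the chain by the differential equation method (Section \ref{sec:conc}). See \cite{DN} for the method, and \cite{HMP} for differential equations describing a single stable matching. Theorems \ref{thm:overlap} and \ref{thm:tail} follow in Section \ref{sec:geom}. When $\vep n$ is bounded, the number of discrepancies is asymptotically Poisson, and a coupling shows that the chain forgets all else about its early history. This gives Theorems \ref{thm:main} and \ref{thm:joint} in Section \ref{sec:noise}. Theorem \ref{thm:general} is proved in Section \ref{sec:general}.

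\subsection{Further work}

The function $\rho$ is a Poisson average of the correlations of the laws $\pi_j$. We compute these for $j\le1$, and have no closed form for $j\ge2$. We expect analogous results on the complete graph $K_n$, but we do not prove them here.

\section{The two greedy algorithms in continuous time}\label{sec:chain}

We abbreviate $C^\vep=C^\vep_{n,n}$ and set
$$
\theta=1-\vep,\qquad N=\vep n,\qquad \kappa(t)=\frac{n}{1+nt}.
$$
The symbols $\lesssim$ and $\asymp$ hide constants that do not depend on $n$, $\vep$ or $t$, and $c$ denotes a positive constant that may change from line to line.

\subsection{A Markov chain}

The edge $e$ \textbf{rings} at time $\omega(e)$ in the first algorithm and at time $\omega_\vep(e)$ in the second. It is accepted by an algorithm if, when it rings there, both its endpoints are \textbf{free}, that is, not yet matched there. Let $\F_t$ be generated by the rings up to time $t$. Let $X_t$ and $Y_t$ be the number of free vertices on each side in the first and second algorithm, respectively. Let $A_t$ and $B_t$ be the number of left and right vertices that are free in both.

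Given $\F_t$, different edges are independent. In each algorithm, the residual time of an edge that has not rung there is exponential with mean 1. If an edge has rung in neither, its two residual times are equal with probability
$$
p_t=\frac{\theta}{\theta+\vep e^{-t}},
$$
and are otherwise independent. With $q_t=1-p_t$, we have
\begin{equation}\label{eq:p}
q_t\le\vep,\qquad 0\le p_t-\theta\le\vep t,\qquad p_t\le\theta e^t.
\end{equation}
Hence $(X_t,Y_t,A_t,B_t)$ is a Markov chain started at $(n,n,n,n)$. From $(x,y,a,b)$ it has the following moves, together with the mirror images of the last four under $x\leftrightarrow y$.
\begin{center}
\begin{tabular}{lll}
move & new state & rate\\ \hline
joint & $(x-1,y-1,a-1,b-1)$ & $p_tab$\\
split & $(x-1,y,a-1,b-1)$ & $q_tab$\\
shift & $(x-1,y,a-1,b)$ & $a(x-b)$\\
shift & $(x-1,y,a,b-1)$ & $(x-a)b$\\
cancellation & $(x-1,y,a,b)$ & $(x-a)(x-b)$
\end{tabular}
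\end{center}
The \textbf{defect} $D=X+Y-A-B$ increases by one at a split, decreases by one at a cancellation, and is otherwise unchanged. Each of $X-A$, $X-B$, $Y-A$, $Y-B$, $|X-Y|$ and $|A-B|$ is at most $D$, and cancellations occur at total rate at most $D^2$.

Setting $p_t=1$ gives the \textbf{noiseless chain}. It describes two complete bipartite graphs that share some vertices and have the same costs on shared edges. In particular, the pair $K_{n+j,n+j}\supseteq K_{n,n}$ corresponds to the initial state $(n+j,n,n,n)$, which has defect $j$.

On its own, each of $X$ and $Y$ is a death chain that jumps from $k$ to $k-1$ at rate $k^2$. We write $\E_k$ when $X_0=k$. Note that $\E\int_t^\infty X_s^2\,ds=\E X_t$.

\begin{lemma}\label{lem:moments}
For integers $j\ge1$ we have $\|X_t\|_j\le j\kappa(t)$ for $t\geq0$, and $\E X_t^j\le j^je^{1-t}$ for $t\ge1$.
\end{lemma}

\begin{proof}
Since $k^j-(k-1)^j\ge k^{j-1}$, we have $\frac{d}{dt}\E X_t^j\le-\E X_t^{j+1}$. By Jensen's inequality, $f=\|X_t\|_j$ satisfies $f'\le-f^2/j$, which gives the first bound. The second follows from the first at $t=1$, since $X_t^{j+1}\ge X_t^j$.
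\end{proof}

We shall also use a consequence of the time change theorem for point processes \cite{Bre}. A counting process with continuous compensator is a unit Poisson process evaluated at that compensator. Therefore:
\begin{itemize}
\item[(P)] If the total compensators of a sequence of such processes converge in probability to a constant $\lambda$, then the total counts converge in distribution to Poisson$(\lambda)$.
\end{itemize}

\subsection{A formula for the covariance}

To cover all cost distributions at once, let the cost of $e$ be $\phi(\omega(e))$, where $\omega(e)$ is exponential, $\phi\ge0$ is strictly increasing and $\E\phi(\omega(e))^2<\infty$. This does not change the matchings or the chain.

The function $s\mapsto k^{-2}\E_kX_s^2$ decreases from $1$ to $0$, so we may define random variables $\zeta_k$, $k\ge1$, by
$$
\PP(\zeta_k>s)=k^{-2}\,\E_kX_s^2.
$$
Then $\E\zeta_k=1/k$, and $\zeta_1$ is exponential with mean 1. Set $h(t,k)=\E\phi(t+\zeta_k)-\phi(t)$ and
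$$
w_t=X_th(t,X_t),\qquad w'_t=Y_th(t,Y_t),\qquad R_t=\frac{A_tB_t}{X_tY_t}\in[0,1],
$$
with $h(t,0)=0$, and $R_t=0$ if $X_tY_t=0$.

\begin{proposition}\label{prop:cov}
Let $M_t=\E[C^0|\F_t]$ and $M'_t=\E[C^\vep|\F_t]$. For $t\in[0,\infty]$,
$$
\Cov(M_t,M'_t)=\int_0^tp_s\,\E[R_sw_sw'_s]\,ds,\qquad \Var(M_t)=\int_0^t\E[w_s^2]\,ds.
$$
The same holds for the noiseless chain from any initial state.
\end{proposition}

\begin{proof}
The martingale $M_t$ equals the cost accepted by time $t$ plus $u(t,X_t)$, where
$$
u(t,k)=\int_0^\infty\phi(t+s)\,\E_kX_s^2\,ds
$$
is continuous and non-decreasing in $t$. By the backward equation, $\zeta_k$ has density $\E_kX_s^2-\E_{k-1}X_s^2$. Hence $u(t,k)-u(t,k-1)=\E\phi(t+\zeta_k)$, and $M$ jumps by $-h(t,k)$ when $X$ jumps from $k$ at time $t$. It has no other jumps, and the same description applies to $M'$.

Both martingales are square integrable and of locally finite variation, so their covariance is the expected sum of products of simultaneous jumps. These occur exactly at joint moves, which have rate $p_sA_sB_s$. The variance is obtained in the same way, with rate $X_s^2$.
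\end{proof}

For exponential costs $h(t,k)=1/k$, so that
\begin{equation}\label{eq:covexp}
\Cov(M_t,M'_t)=\int_0^tp_s\,\E R_s\,ds,\qquad\Var(M_t)\le t.
\end{equation}

Recall the orthogonal decomposition $f=\sum_Sf_S$ of a square integrable function of independent variables \cite[Chapter 8]{OD}. It gives $\Cov(f(\omega),f(\omega_\vep))=\sum_{S\ne\emptyset}\theta^{|S|}\E f_S^2$, so the covariance is non-increasing in $\vep$. It also controls the covariance that remains after time $t$.

\begin{lemma}\label{lem:rest}
For exponential costs, $|\Cov(C^0,C^\vep\,|\,\F_t)|\le\frac{\pi^2}{6}p_tR_t$.
\end{lemma}

\begin{proof}
Condition on $\F_t$. Up to constants, $C^0$ and $C^\vep$ are the stable matching costs $f$ and $g$ of the two graphs of free vertices, with the residual times as costs. These graphs share an $A_t\times B_t$ block of edges. The covariance equals $\sum p_t^{|S|}\E[f_Sg_S]$, summed over non-empty subsets $S$ of the block.

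The function $f$ is invariant under permutations of either side. Hence the corresponding sum $\sum\E f_S^2$ is unchanged if the block is placed uniformly at random. A random block contains a given non-empty $S$ with probability at most $A_tB_t/X_t^2$, so this sum is at most $(A_tB_t/X_t^2)\,\pi^2/6$. The same holds for $g$, with $Y_t$ in place of $X_t$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\section{Concentration of the chain}\label{sec:conc}

We use the following inequality \cite[Lemma 2.1]{vdG}. A martingale started at $0$, with jumps of size at most $J$ and predictable quadratic variation at most $v$, reaches absolute value $r$ with probability at most $2\exp(-r^2/(2v+2Jr))$. In particular, for $z\ge1$,
\begin{equation}\label{eq:freed}
J\lesssim z^{-2},\quad v\lesssim z^{-3},\quad r\gtrsim z^{-4/3}\quad\Longrightarrow\quad\mbox{the probability is at most }2e^{-cz^{1/3}}.
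\end{equation}
From the table of rates, the drifts of $X$, $A$ and $B$ are
\begin{equation}\label{eq:drifts}
-X^2,\qquad -A(X+Y-p_tB),\qquad -B(X+Y-p_tA).
\end{equation}
Let $\tau$ be the first time $t$ at which one of $|X_t-\kappa(t)|$, $|Y_t-\kappa(t)|$ and $|A_t-B_t|$ is at least $\kappa(t)^{2/3}$.

\begin{lemma}\label{lem:tau}
For all $n$, $\vep$ and $t$, we have $\PP(\tau\le t)\lesssim e^{-c\kappa(t)^{1/3}}$.
\end{lemma}

\begin{proof}
We may assume that $\kappa(t)\ge1$. Let $\xi$ be one of $X-\kappa$, $Y-\kappa$ and $A-B$. By \eqref{eq:drifts} and $\kappa'=-\kappa^2$, its drift is $-\beta\xi$, where $\beta$ is $X+\kappa$, $Y+\kappa$ or $X+Y$, respectively. With $\Gamma_s=\exp\int_0^s\beta$, the process $n^{-2}\Gamma_s\xi_s$ is thus a martingale started at $0$.

Before $\tau\wedge t$ we have $X,Y\le2\kappa$ and $|\beta-2\kappa|\le2\kappa^{2/3}$. Since $\int_0^s\kappa^{2/3}\le3\kappa(s)^{-1/3}$, it follows that $\Gamma_s\asymp(n/\kappa(s))^2$. Fix $z\in[\kappa(t),n]$, and stop the martingale at $\tau$ or when $\kappa$ reaches $z$. Its jumps are $O(z^{-2})$, and its predictable quadratic variation is $O(\int\kappa^{-4}\kappa^2)=O(z^{-3})$. If $\kappa(\tau)\in[z,2z]$, then one of the three martingales reaches absolute value $cz^{-4/3}$. Apply \eqref{eq:freed} and sum over $z=2^i\kappa(t)$, $i\ge0$.
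\end{proof}

For the rest of this section we assume that $N\to\infty$, and set
$$
\mu(t)=\frac{N}{1+Nt},\qquad\alpha(t)=\frac{\kappa(t)}{1+Nt},\qquad T=N^{-1/4}.
$$
Note that $\vep\kappa\le\mu\le\kappa$ and $\mu(T)\ge N^{1/4}/2$. We want to show that $A$ and $B$ follow $\alpha$. The defect may be much smaller than the fluctuations of $X$, so it has to be tracked separately. A convenient substitute for it is
$$
Z=X+Y-\theta(A+B)\ge D,\qquad Z_0=2N.
$$
Expanding \eqref{eq:drifts} shows that the drift of $Z$ is $-\frac12Z^2+e_t$, where
\begin{equation}\label{eq:e}
e_t=-\tfrac12(X-Y)^2+\tfrac12\theta^2(A-B)^2-2\theta(p_t-\theta)AB.
\end{equation}
Let $\sigma$ be the minimum of $\tau$ and the first time $t$ at which $|Z_t-2\mu(t)|\ge\mu(t)^{3/4}$.

\begin{lemma}\label{lem:sigma}
We have $\PP(\sigma\le T)\lesssim e^{-cN^{1/12}}$.
\end{lemma}

\begin{proof}
The process $\xi=Z-2\mu$ starts at $0$ and has drift $-\beta\xi+e$, where $\beta=Z/2+\mu$. With $\Gamma_t=\exp\int_0^t\beta$, the process
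$$
W_t=N^{-2}\Big(\Gamma_t\xi_t-\int_0^t\Gamma_se_s\,ds\Big)
$$
is a martingale. All estimates below hold up to time $\sigma\wedge T$. Since $|\beta-2\mu|\le\mu^{3/4}$ and $\int_0^t\mu^{3/4}\le4\mu(t)^{-1/4}$, we have $\Gamma_t\asymp(N/\mu(t))^2$.

First consider $e$. Both $|X-Y|$ and $|A-B|$ are at most $2\kappa^{2/3}$, and also at most $D\le3\mu$. By \eqref{eq:p}, $(p_t-\theta)AB\le4\vep t\kappa^2\le4\mu$. Hence $|e|\lesssim\mu\kappa^{2/3}$, and
\begin{equation}\label{eq:err}
\Gamma_t^{-1}\int_0^t\Gamma_s|e_s|\,ds\lesssim\mu(t)^2\int_0^t\mu^{-1}\kappa^{2/3}\,ds\lesssim\mu(t)\kappa(t)^{-1/3}\le\mu(t)^{2/3}.
\end{equation}

Next consider the jumps. Joint moves and shifts change $Z$ by at most $2\vep$ and have total rate $O(\kappa^2)$. Splits and cancellations change $Z$ by at most $1$ and have rates $O(\vep\kappa^2)$ and $O(\mu^2)$, respectively. Moreover,
$$
\int_0^t\vep\kappa^2\mu^{-2}\,ds\le2\int_0^t\vep\kappa^2(s^2+N^{-2})\,ds\le2t+\frac2N=\frac{2}{\mu(t)}.
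$$
Fix $z\in[\mu(T),N]$, and stop $W$ at $\sigma$ or when $\mu$ reaches $z$. Its jumps are $O(z^{-2})$, and its predictable quadratic variation is $O(\int\mu^{-4}(\vep\kappa^2+\mu^2))=O(z^{-3})$.

If $\sigma<\tau$ and $\mu(\sigma)\in[z,2z]$, then \eqref{eq:err} gives $|W_\sigma|\gtrsim z^{3/4-2}\ge z^{-4/3}$ for large $N$. Apply \eqref{eq:freed}, sum over $z=2^i\mu(T)$, and add the bound on $\PP(\tau\le T)$ from Lemma \ref{lem:tau}.
\end{proof}

Write $(a)_i=a(a-1)\cdots(a-i+1)$.

\begin{proposition}\label{prop:fluid}
Suppose that $N\to\infty$.
\begin{itemize}
\item[\rm(i)] For fixed $i,j\ge0$, uniformly in $t\le T$,
$$\E\big[(A_t)_i(B_t)_j;\,\sigma>t\big]=(1+o(1))\,\alpha(t)^{i+j}.$$
\item[\rm(ii)] Uniformly in $t\le T$, we have $\E R_t=(1+o(1))(1+Nt)^{-2}$.
\item[\rm(iii)] $\PP(A_T>0)=O(N^{-1/2})$.
\item[\rm(iv)] If $t\le T$ and $\alpha(t)\to\infty$, then $\E[\,|A_tB_t-\alpha(t)^2|;\,\sigma>t]=o(\alpha(t)^2)$.
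\item[\rm(v)] $\sup_{t\ge0}\|R_t-(1+Nt)^{-2}\|_2\to0$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $i$ left and $j$ right vertices that are free in both algorithms. The rate at which one of them is matched in at least one algorithm is
$$
\beta=i(X+Y-p_tB)+j(X+Y-p_tA)-ij(2-p_t),
$$
where the last term corrects for edges counted twice. Hence $Q_t=(A_t)_i(B_t)_j$ has drift $-\beta Q$, and $\Gamma_tQ_t$ is a martingale for $\Gamma_t=\exp\int_0^t\beta$. Before $\sigma\wedge T$,
\begin{align*}
X+Y-p_tB&=\tfrac12(X+Y)+\tfrac12Z+\tfrac12\theta(A-B)-(p_t-\theta)B\\
&=\kappa+\mu+O(\kappa^{2/3}+\mu^{3/4}),
\end{align*}
and likewise with $A$ and $B$ interchanged. Since $\int_0^t(\kappa+\mu)=\log(n/\alpha(t))$, we get
$$
\Gamma_t=\big(1+O(N^{-1/16})\big)\big(n/\alpha(t)\big)^{i+j}\qquad\mbox{for }t\le\sigma\wedge T.
$$
By optional stopping,
$$
(n)_i(n)_j=\E[\Gamma_tQ_t;\sigma>t]+\E[\Gamma_\sigma Q_\sigma;\sigma\le t].
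$$
In the last term $Q_\sigma\le(2\kappa(\sigma))^{i+j}$, so that $\Gamma_\sigma Q_\sigma\lesssim(n(1+N))^{i+j}$. By Lemma \ref{lem:sigma}, this term is $o(n^{i+j})$. This proves (i).

On $\{\sigma>t\}$ we have $X_tY_t=(1+o(1))\kappa(t)^2$, and the complement has probability $o(N^{-2})$. So (ii) follows from (i). Part (iii) follows from (i) and Lemma \ref{lem:sigma}, since $\alpha(T)\le N^{-1/2}$. Part (iv) follows from (i) with $i,j\le2$, by computing the second moment.

For (v), fix $L$. If $t\le L/N$, then $\alpha(t)\ge N/(1+L)^2\to\infty$, and (iv) shows that $R_t-(1+Nt)^{-2}\to0$ in probability, uniformly in $t$. If $t\ge L/N$, then $\E R_t^2\le\E R_t\le L^{-2}+o(1)$, by (ii) for $t\le T$ and by (iii) for $t>T$. Now let $L\to\infty$.
\end{proof}

\section{Proofs of Theorems \ref{thm:overlap} and \ref{thm:tail}}\label{sec:geom}

Let $J(t)$ be the number of joint moves after time $t$. Its total compensator is $\Lambda(t)=\int_t^\infty p_sA_sB_s\,ds$. Every joint move adds an edge to both matchings.

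We call the other edges of $S^0_{n,n}\cap S^\vep_{n,n}$ \textbf{accidental}. When an accidental edge is first accepted, its endpoints are free in both algorithms, so that move is a split. Suppose that a split at time $t$ adds $e$ to the first matching. By symmetry, the conditional probability given $\F_t$ that $e$ later enters the second matching is $1/Y_t$. If the split instead adds $e$ to the second matching, then $e$ enters the first with conditional probability $1/X_t$, and is among its last $m$ edges with conditional probability at most $m/X_t^2$.

\begin{proof}[Proof of Theorem \ref{thm:overlap}]
The expected number of accidental edges is at most $\E\int_0^\infty(X_t+Y_t)\,dt=2H_n$. Also $\E(J(0)-\Lambda(0))^2=\E J(0)\le n$. It therefore suffices to find the limit in probability of $\Lambda(0)/n$.

For fixed $L$ we have $\E\Lambda(L/n)\le\E X_{L/n}\le n/L$. On $[0,L/n]$ we may apply Proposition \ref{prop:fluid}(iv). Substituting $s=nt$ and letting $L\to\infty$ gives
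$$
\frac{\Lambda(0)}{n}\to\theta\int_0^\infty\frac{ds}{(1+s)^2(1+\vep s)^2}=\frac1\theta\int_0^\infty\Big(\frac1{1+s}-\frac{\vep}{1+\vep s}\Big)^2ds.
$$
This equals $(1+\vep)/\theta-2\vep\log(1/\vep)/\theta^2$, as claimed. Convergence in mean follows by boundedness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
Both counts are monotone in $m$, so we may assume that $\ell>0$. Fix $\eta\in(0,1)$ and set $t_\pm=(1\pm\eta)/m$. In both parts $t_\pm\le T$ for large $n$, and $\alpha(t)\sim1/(Nt^2)$ uniformly in $t\ge t_-$. By Lemma \ref{lem:tau}, with high probability both $X$ and $Y$ are larger than $m$ at time $t_-$ and smaller than $m$ at time $t_+$.

(i) On this event,
$$
A_{t_+}+B_{t_+}\le|L_0(m)\cap L_\vep(m)|\le A_{t_-}+B_{t_-}.
$$
We have $\alpha(t_\pm)\to\ell^2/(1\pm\eta)^2$. By Proposition \ref{prop:fluid}(i) and the method of moments, $A_{t_\pm}$ and $B_{t_\pm}$ converge to independent Poisson variables with this mean. Now let $\eta\to0$.

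(ii) With high probability $\sigma>T$ and $A_T=0$, and then there are no joint moves or splits after time $T$. Consider accidental edges that are accepted by the first algorithm after time $t_-$, are among its last $m$ edges, and arise from splits before $\sigma\wedge T$. By Proposition \ref{prop:fluid}(i), their expected number is at most a constant times
$$
\vep\int_{t_-}^T\frac{\alpha^2}{\kappa}\,dt+\vep m\int_0^T\frac{\alpha^2}{\kappa^2}\,dt\lesssim\frac{m^2}{N^2}+\frac mn\to0.
$$
So with high probability the count lies between $J(t_+)$ and $J(t_-)$.

Fix $L\ge2$. Proposition \ref{prop:fluid}(iv) applies on $[t_\pm,L/m]$. By Proposition \ref{prop:fluid}(i), the interval $[L/m,T]$ contributes $O(L^{-3})$ in mean to $\Lambda(t_\pm)$ on $\{\sigma>T\}$. Hence, in probability,
$$
\Lambda(t_\pm)=\theta\int_{t_\pm}^\infty\frac{dt}{N^2t^4}+o(1)\to\frac{(1-\vep_0)\ell^3}{3(1\pm\eta)^3}.
$$
Apply (P) and let $\eta\to0$.
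\end{proof}

\section{Noise sensitivity of the matching cost}\label{sec:noise}

\subsection{The critical window}

The first lemma says that the noiseless chain, started far away, remembers only its defect.

\begin{lemma}\label{lem:entrance}
For every $j\ge0$ and $t>0$ there is a probability law $\nu_{j,t}$ with the following property. If $t_n\to t$, and the noiseless chain is started from states with defect $j$ and $y\to\infty$, then its law at time $t_n$ converges to $\nu_{j,t}$ in total variation.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $j$. Let $k$ be large, and suppose that the defect is $j$ when $Y$ first equals $2k$. Let $r\le2j$ be the value of $(Y-A)+(Y-B)$ at that time. This quantity is preserved by joint moves, and is reduced by one by every shift that lowers $Y$.

Consider the event that the next $k$ moves consist of $r$ such shifts and $k-r$ joint moves, in any order. On this event the chain arrives at the state
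$$
z_k=(k+j,k,k,k).
$$
Along the way all coordinates are of order $k$ and differ by at most $j$. So each joint move has probability $1-O(1/k)$, and each of the required shifts has probability at least $c/k$. The event therefore has probability at least $\binom kr(c/k)^r(1-O(1/k))^k\ge\delta$, where $\delta>0$ depends only on $j$.

Now take two independent copies of the chain, started from any two states with defect $j$ and $y\ge2^Lk_0$, where $k_0$ is large. In each copy, $Y$ reaches $k_0$ after expected time at most $1/k_0$. A cancellation occurs before then with probability at most $j^2/k_0$. Apply the previous paragraph successively with $k=2^{L-1}k_0,\dots,2k_0,k_0$. With probability at least
$$
1-(1-\delta^2)^L-2j^2/k_0,
$$
there is a round in which both copies arrive at $z_k$. After the first such round, let them use the same moves and holding times. One copy is then a time shift of the other. By Markov's inequality, both arrival times are at most $k_0^{-1/2}$, except with probability $2k_0^{-1/2}$.

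By Lemma \ref{lem:moments}, a copy jumps during $[t-\eta,t+\eta]$ with probability $O(\eta/t^2)$ for $\eta<t/2$, whatever its initial state. Taking $k_0$ and $L$ large shows that the laws in the lemma form a Cauchy sequence in total variation. Interleaving two sequences shows that the limit depends only on $j$ and $t$.
\end{proof}

\begin{lemma}\label{lem:window}
If $\vep n\to\lambda<\infty$, then for every $t>0$ the law of $(X_t,Y_t,A_t,B_t)$ converges to $\sum_je^{-2\lambda}\frac{(2\lambda)^j}{j!}\nu_{j,t}$.
\end{lemma}

\begin{proof}
Splits occur at rate $2q_sA_sB_s\le2\vep X_s^2$, so their total number has mean at most $2\vep n$. Thus $\sup_sD_s$ is tight. Let $s_n=n^{-1/2}$. Since cancellations have rate at most $D^2$, with high probability there are none before $s_n$.

By Lemma \ref{lem:tau} and the tightness of the defect, $A_s/\kappa(s)$ and $B_s/\kappa(s)$ tend to $1$ in probability, uniformly on $[0,s_n]$. The compensator of the splits at time $s_n$ is hence
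$$
(1+o(1))\,2\vep\int_0^{s_n}\kappa^2\,ds=(1+o(1))\,2\vep\big(n-\kappa(s_n)\big)\to2\lambda
$$
in probability. By (P), $D_{s_n}$ converges to Poisson$(2\lambda)$. Also $Y_{s_n}\to\infty$ in probability.

The rates of the chain differ from the noiseless rates by $3q_sA_sB_s$ in total. So from time $s_n$ on, the two chains can be coupled to agree, except with probability
$$
3\vep\,\E\int_{s_n}^\infty X_s^2\,ds\le3\vep/s_n\to0.
$$
Now apply Lemma \ref{lem:entrance} with $t_n=t-s_n$.
\end{proof}

The case of defect one can be solved exactly.

\begin{lemma}\label{lem:one}
For exponential costs,
$$
\Cov(C_{n+1,n+1},C_{n,n})=\sum_{i=1}^{n+1}\frac1{i^2}-\frac34-\frac1{4(n+1)}.
$$
\end{lemma}

\begin{proof}
By \eqref{eq:covexp}, the covariance for the noiseless chain is $\E\int_0^\infty R_t\,dt$. As a function of the initial state, this is invariant under $x\leftrightarrow y$ and under $a\leftrightarrow b$. Let $u_k$, $v_k$ and $s_k=\sum_{i\le k}i^{-2}$ be its values at $(k+1,k,k,k)$, $(k,k,k-1,k)$ and $(k,k,k,k)$. Then $u_0=0$, and conditioning on the first move gives, for $k\ge1$,
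\begin{align*}
k(k+1)v_k&=\tfrac{k-1}{k}+k(k-1)v_{k-1}+2ku_{k-1},\\
(k+1)^2u_k&=\tfrac{k}{k+1}+k^2u_{k-1}+2kv_k+s_k.
\end{align*}
These equations determine $v_1,u_1,v_2,u_2,\dots$ in turn. Substitution shows that they are solved by $u_k=s_{k+1}-\frac34-\frac1{4(k+1)}$ and $v_k=s_k-\frac34-\frac1{2(k+1)}$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:joint}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First suppose that $N\to\infty$. By \eqref{eq:p}, we have $p_t=(1+o(1))\theta$ uniformly on $[0,T]$. The law of total covariance, \eqref{eq:covexp}, Lemma \ref{lem:rest} and Proposition \ref{prop:fluid}(ii) give
\begin{equation}\label{eq:super}
\begin{aligned}
\Cov(C^0,C^\vep)&=\int_0^Tp_t\,\E R_t\,dt+O(p_T\,\E R_T)\\
&=(1+o(1))\,\theta\int_0^T\frac{dt}{(1+Nt)^2}+O(\theta N^{-3/2})=(1+o(1))\frac\theta N.
\end{aligned}
\end{equation}

Next suppose that $N\to\lambda<\infty$. By Lemma \ref{lem:moments}, $\E R_t\le\PP(X_t\ge1)\le e^{1-t}$. We may therefore use dominated convergence in \eqref{eq:covexp}. By Lemma \ref{lem:entrance},
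$$
r_j:=\lim_{n\to\infty}\Cov(C_{n+j,n+j},C_{n,n})=\int_0^\infty\Big(\int R\,d\nu_{j,t}\Big)dt
$$
exists, and $0\le r_j\le r_0=\pi^2/6$. By Lemma \ref{lem:window},
\begin{equation}\label{eq:rho}
\Corr(C^0,C^\vep)\to\rho(\lambda):=\sum_{j\ge0}e^{-2\lambda}\frac{(2\lambda)^j}{j!}\,\frac{r_j}{r_0}.
\end{equation}
The function $\rho$ is analytic and positive, and it is non-increasing because the covariance is non-increasing in $\vep$. Lemma \ref{lem:one} gives $r_1=r_0-3/4$, so that $\rho(0)=1$ and $\rho'(0)=-2(3/4)/r_0=-9/\pi^2$. Being analytic and non-constant, $\rho$ is strictly decreasing.

Given $\lambda_i\to\infty$, use \eqref{eq:rho} to choose $n_i\ge\lambda_i^2$ so large that the correlation at $n=n_i$ and $\vep=\lambda_i/n_i$ is asymptotic to $\rho(\lambda_i)$. By \eqref{eq:super}, it is also asymptotic to $6/(\pi^2\lambda_i)$. Hence $\rho(\lambda)\sim6/(\pi^2\lambda)$.

The asymptotic formula of the theorem now holds along every sequence for which $\vep n$ converges in $[0,\infty]$. Uniformity in $\vep$ follows by passing to subsequences.
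\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:joint}]
By \eqref{eq:covexp}, each coordinate of the centred pair of costs is within $\sqrt t$ in $L^2$ of the corresponding coordinate of
$$
V_t=(C^0-M_t,\;C^\vep-M'_t).
$$
This is the pair of centred stable matching costs of the two residual graphs at time $t$. Its conditional law given $\F_t$ depends only on the state at time $t$ and, continuously, on $p_t$. The same statements hold for nested graphs, with $p_t=1$.

For the nested graphs, Lemma \ref{lem:entrance} shows that $V_t$ converges in law for each $t>0$, say to $\pi_{j,t}$. The approximation above is uniform in $n$ and $j$. Hence the laws of the centred pairs form a Cauchy sequence in the Prokhorov metric, and their limit is also the limit of $\pi_{j,t}$ as $t\to0$. If $\vep n\to\lambda$, Lemma \ref{lem:window} shows that $V_t$ converges to the Poisson$(2\lambda)$ mixture of the laws $\pi_{j,t}$, and we again let $t\to0$. Changing the centring to $\log n$ shifts all these limits by Euler's constant.

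The cost $C_{n,n}$ is a sum of independent exponential variables with means $1/k$, $k\le n$, so its centred fourth moments are bounded. The correlation of the limit is therefore $\rho(\lambda)$.

If $\vep n\to\infty$, take $t=T\to0$. By Proposition \ref{prop:fluid}(iii), with high probability the residual graphs share no edge, and then the coordinates of $V_T$ are conditionally independent. Since $X_T,Y_T\to\infty$ in probability, their conditional laws converge to the centred Gumbel law by \cite[Theorem 1.1]{ADS}.
\end{proof}

\section{General cost distributions}\label{sec:general}

Let $F$ be as in Theorem \ref{thm:general}, and let $\phi(t)=\inf\{x:F(x)\ge1-e^{-t}\}$. Then $\phi$ is strictly increasing and $\phi(\omega(e))$ has distribution $F$. After multiplying the costs by a constant, we have $\phi(t)\sim t^{1/d}$ as $t\to0$. Set $\gamma=\min\{1,1/d\}$ and, for $d\ge2$,
$$
g(u)=\int_0^\infty\frac{\gamma(u+x)^{\gamma-1}}{(1+x)^2}\,dx,\qquad u\ge0.
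$$
This function is continuous and positive. Constants may now depend on $F$.

\begin{lemma}\label{lem:w}
The weights $w_t$, and likewise $w'_t$, have the following properties.
\begin{itemize}
\item[\rm(i)] For all $t>0$ we have $w_t\lesssim h(t,1)X_t$. For $t\ge1$ we have $\E w_t^2\lesssim e^{-t}h(t,1)^2$, and this bound is integrable.
\item[\rm(ii)] For fixed $j$ and $t\le1$, we have $\|w_t\|_j\lesssim\kappa(t)^{1-\gamma}$.
\item[\rm(iii)] If $d\ge2$, then $\|\kappa(t)^{\gamma-1}w_t-g(t\kappa(t))\|_4\to0$ uniformly in $t\le1/\log n$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:moments},
\begin{equation}\label{eq:zeta}
\PP(\zeta_k>s)\lesssim k^{-2}e^{-s}\qquad\mbox{for }s\ge1.
\end{equation}
In particular $\PP(\zeta_k>s)\lesssim\PP(\zeta_1>s)$ for all $s$. As $\phi$ is increasing, this gives $h(t,k)\lesssim h(t,1)$. The two bounds in (i) follow, the second by Lemma \ref{lem:moments}. Proposition \ref{prop:cov} with $n=1$ shows that $\int_0^\infty e^{-t}h(t,1)^2\,dt$ is the variance of $F$, which is finite.

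For $t\le1$, \eqref{eq:zeta} gives
\begin{equation}\label{eq:far}
\E[\phi(t+\zeta_k);\zeta_k>1]\lesssim k^{-2}\,\E\phi(1+\zeta_1)\lesssim k^{-2}.
\end{equation}
On $[0,2]$ we have $\phi(s)\lesssim s^\gamma$, so Jensen's inequality gives $h(t,k)\lesssim(t+1/k)^\gamma$. Thus $w_t\lesssim t^\gamma X_t+X_t^{1-\gamma}$. Now (ii) follows from Lemma \ref{lem:moments} and $t\le1/\kappa(t)$.

For (iii), Lemma \ref{lem:tau} with $n=k$ shows that $\PP(k\zeta_k>x)\to(1+x)^{-2}$. So $k\zeta_k$ converges in law to a variable $\zeta$ with this tail, and $g(u)=\E(u+\zeta)^\gamma-u^\gamma$. Also $k^\gamma\phi(y/k)\to y^\gamma$ locally uniformly in $y\ge0$.

Suppose that $k\to\infty$ and $tk\le2$. The variables $k^\gamma\phi(t+\zeta_k)\mathbf 1_{\{\zeta_k\le1\}}\lesssim(2+k\zeta_k)^\gamma$ are bounded in $L^2$, since $\gamma\le1/2$ and $\E[k\zeta_k]=1$. Together with \eqref{eq:far}, this gives $k^\gamma h(t,k)-g(tk)\to0$, uniformly in such $t$. By Lemma \ref{lem:tau}, $X_t/\kappa(t)\to1$ in probability, uniformly in $t\le1/\log n$. So (iii) holds in probability, and hence in $L^4$ by (ii).
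\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
\emph{The case $d<2$.} Here $\gamma>1/2$. By Lemma \ref{lem:w}, both integrands in Proposition \ref{prop:cov} are dominated by a fixed integrable function, of order $t^{2\gamma-2}$ near $0$. For fixed $t$, the variables $R_tw_tw'_t$ are functions of the state, and they are uniformly integrable by Lemmas \ref{lem:moments} and \ref{lem:w}(i).

Lemma \ref{lem:entrance} hence shows that $r_j^F=\lim_n\Cov(C_{n+j,n+j},C_{n,n})$ exists, with $0\le r_j^F\le r_0^F<\infty$. The limiting variance $r_0^F$ is positive, since $h(t,k)>0$ for $k\ge1$ and, by Lemma \ref{lem:tau}, $\nu_{0,t}$ charges $\{x\ge1\}$ for small $t$. If $N\to\lambda<\infty$, Lemma \ref{lem:window} gives
$$
\Corr(C^0,C^\vep)\to\rho_F(\lambda):=\sum_{j\ge0}e^{-2\lambda}\frac{(2\lambda)^j}{j!}\,\frac{r_j^F}{r_0^F}.
$$
If $N\to\infty$, then for fixed $t>0$ Proposition \ref{prop:fluid}(v) gives $\E[R_tw_tw'_t]\le\|R_t\|_2\|w_t\|_4^2\to0$. So the correlation tends to $0$.

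The diagonal argument in the proof of Theorem \ref{thm:main} now gives $\rho_F(\infty)=0$. Strict monotonicity and uniformity in $\vep$ follow as they did there.\medskip

\emph{The case $d\ge2$.} Let $I_n=\int_0^1\kappa(t)^{2-2\gamma}\,dt$. This is of order $n^{1-2/d}$ for $d>2$, and of order $\log n$ for $d=2$. By Lemma \ref{lem:w}(i)--(ii), times $t\ge1/\log n$ contribute $o(I_n)$ to both integrals in Proposition \ref{prop:cov}.

Suppose that $N\to\infty$. By \eqref{eq:p}, Proposition \ref{prop:fluid}(v) and Lemma \ref{lem:w}(iii), uniformly in $t\le1/\log n$,
$$
p_t\,\E[R_tw_tw'_t]=\kappa(t)^{2-2\gamma}\Big(\frac{\theta\,g(t\kappa(t))^2}{(1+Nt)^2}+o(1)\Big).
$$
In the same way, $\E w_t^2=\kappa(t)^{2-2\gamma}(g(t\kappa(t))^2+o(1))$. With $s=nt$, the substitution $y=s+(1+s)x$ in the integral defining $g$ shows that
$$
\kappa(t)^{1-\gamma}g(t\kappa(t))=n^{1-\gamma}\psi(s).
$$
Since $g$ is bounded above and below on $[0,1]$, we conclude that $\Var(C^0)\sim n^{1-2\gamma}\int_0^n\psi^2\asymp I_n$ and
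\begin{equation}\label{eq:ratio}
\Corr(C^0,C^\vep)=\theta\,\frac{\int_0^n\psi(s)^2(1+\vep s)^{-2}\,ds}{\int_0^n\psi(s)^2\,ds}+o(1).
\end{equation}

The function $\psi$ is bounded, and $\psi(s)\sim\frac{\gamma}{2-\gamma}s^{\gamma-1}$ as $s\to\infty$. For $d>2$ it is square integrable, and \eqref{eq:ratio} gives (iii). For $d=2$, the denominator in \eqref{eq:ratio} is asymptotic to $\frac19\log n$, and the numerator is $\frac19\log\min\{n,1/\vep\}+o(\log n)$. Since $\vep\log(1/\vep)\le1$, this gives (ii).

It remains to treat bounded $N$. At $\vep=(\log n)/n$, the formulas just proved give correlation $1-o(1)$. By monotonicity in $\vep$, the correlation is $1-o(1)$ for all smaller $\vep$, in agreement with (ii) and (iii). Uniformity in $\vep$ again follows by passing to subsequences.
\end{proof}

\end{document}
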